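\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mG}{{\mathbb G}}

\title[The standard monomial basis theorem]
{A short proof of the standard monomial basis theorem for flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brion and Lakshmibai constructed standard monomial bases for the ample
line bundles on a flag variety, compatible with all unions of Richardson
varieties. We give a short proof of their theorem, in any
characteristic. Linear independence follows by evaluating a relation
along a curve, and spanning follows by counting. The same two steps
recover their theorem on sums of weights of classical type.
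\end{abstract}

\maketitle

\section*{Introduction}

On a Grassmannian $X$ with Pl\"ucker line bundle $L$, one partially
ordered set labels both the Pl\"ucker coordinates $p_I$ and the Schubert
varieties $X_I$. Call a product $p_{I_1}\cdots p_{I_m}$ {\it standard}
if $I_1\ge\cdots\ge I_m$. Hodge's theorem \cite{H} has two parts.

\smallskip
\noindent
(i) {\it The space $H^0(X,L^{\otimes m})$ has the standard products of
$m$ factors as a basis.}

\smallskip
\noindent
(ii) {\it On $X_I$, those with $I_1\le I$ are again a basis, and the
others vanish.}

\smallskip

Here linear independence is easy: restrict a relation to $X_I$, where
$I$ is minimal among the first indices that occur, and divide by $p_I$.
On a general flag variety this argument breaks down, because many
different first factors survive the restriction.

\smallskip

Hodge's theorem was extended to the classical groups by Lakshmibai,
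Musili and Seshadri (see \cite{LS}), and to all groups by Littelmann
\cite{Li}, using the path model and quantum groups at roots of unity.
Lakshmibai and Littelmann \cite{LL} showed, by means of quadratic
relations, that Littelmann's basis is compatible with the Richardson
varieties $X_w^v=X_w\cap X^v$. More recently, Chiriv\`\i, Fang and
Littelmann \cite{CFL} obtained standard monomial bases for Schubert
varieties from the theory of Seshadri stratifications and the path
character formula; see also \cite{M}.

\smallskip

The theorem of Brion and Lakshmibai \cite{BL} needs no paths. For each
Richardson variety, choose a weight basis of the sections that vanish on
its boundary, and extend these sections suitably to $X=G/P$. This
produces sections $p_\pi$, each attached to a Richardson variety
$X_{i(\pi)}^{e(\pi)}$. A product $p_{\pi_1}\cdots p_{\pi_m}$ is standard
if $e(\pi_j)\ge i(\pi_{j+1})$ for all $j$. The theorem says that (i) and
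(ii) hold for any such choices, for any ample line bundles in the $m$
factors, and for any union of Richardson varieties
(\cite{BL}, Theorems 1 and 2 and Corollary 3).

The proof in \cite{BL} degenerates the diagonal of each Richardson
variety, following \cite{BP}. The special fiber is determined as a
scheme, by computing in the Grothendieck and Chow rings of $X\times X$.
Its sections are then filtered, and carried to the general fiber. This
requires vanishing theorems on Richardson varieties that go beyond the
case of ample line bundles.

\smallskip

We prove the same theorem (Theorem \ref{main} below) from the following
two statements.

\smallskip
\noindent
(iii) {\it Suppose that $\sum f_jg_j=0$ on $X_w^v$, where the $f_j$ are
weight vectors. Keep only the terms for which the weight of $f_j$ has
the least height. Then $\sum f_j\otimes g_j=0$ on $X_w^x\times X_x^v$,
for every $x$.}

\smallskip
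\noindent
(iv) {\it For ample $L$ and $M$, we have
$h^0(X,L\otimes M)=\sum_\pi h^0(X_{e(\pi)},M)$, where the $p_\pi$ are
the chosen sections of $L$.}

\smallskip

Statement (iii) replaces division by $p_I$, and gives linear
independence directly on every Richardson variety. It is proved by
evaluating the relation along one explicit curve. Spanning then has to
be checked only on $X$, where it is the count (iv). Thus the flat
family, its special fiber, the filtrations and the additional vanishing
theorems are all unnecessary. We rely only on three classical facts,
which predate \cite{BL} and do not concern products of sections.

\smallskip

Several ingredients are borrowed. The sections $p_\pi$ are constructed
as in \cite{BL}, Lemma 8 and Definition 4. The limit taken in (iii) is
modelled on the first step in the proof of \cite{BL}, Lemma 7, where a
curve is drawn in linear coordinates on $X$. We keep the curve inside
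$X_w^v$ by means of the local product structure of Knutson, Woo and Yong
\cite{KWY}, which refines a lemma of Kazhdan and Lusztig. Formula (iv)
is known: it is a consequence of the $K$--theoretic Chevalley formula
(see \cite{PR,LiS} for the version with paths). We derive it from the
duality between Schubert and opposite Schubert classes \cite{KK,B},
which we prove by the usual argument with Demazure's operators \cite{D}.
The plan of proving independence and then counting is traditional in the
subject. Our contribution is the direct proof of (iii), and the
observation that it makes this plan work for the bases of \cite{BL}.

\medskip

Section 1 states the facts that we quote, and Section 2 treats a single
line bundle. Statements (iii) and (iv) are proved in Sections 3 and 4,
and the theorem is deduced in Section 5. Section 6 is a supplement: it
applies the same method to the non--ample case of \cite{BL}, Theorem 3.

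\section{Notation and classical results}

Let $G$ be a semisimple, simply connected group over an algebraically
closed field $k$ of any characteristic. Fix opposite Borel subgroups
$B=TU$ and $B^-=TU^-$, a parabolic subgroup $P\supseteq B$, and put
$X=G/P$. The roots of $U$ are the positive ones. We label the $T$--fixed
points $e_w$ of $X$ by the set $W^P$ of minimal coset representatives in
the Weyl group, with its Bruhat order. The closures of the cells
$C_w=Ue_w$ and $C^w=U^-e_w$ are the Schubert variety $X_w$ and the
opposite Schubert variety $X^w$. We put $\partial X_w=X_w-C_w$ and
$\partial X^w=X^w-C^w$.

For a character $\lambda$ of $P$, let $L_\lambda$ be the line bundle
whose sections are the functions $f$ on $G$ with $f(gy)=\lambda(y)f(g)$
for $y\in P$. A section $f$ has weight $\xi$ if $f(t^{-1}g)=\xi(t)f(g)$
for $t\in T$. We call $\lambda$ {\it ample} if $L_\lambda$ is ample.

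The intersection $X_w^v=X_w\cap X^v$ is empty unless $v\le w$, in which
case it is a {\it Richardson variety}. It contains $e_x$ exactly when
$v\le x\le w$. So inclusions between Richardson varieties correspond to
inclusions between Bruhat intervals. Unions of Richardson varieties
(possibly empty) are given their reduced structure. The intersection of
two such unions is another one, since a closed $B$--stable set is a
union of Schubert varieties, and likewise for $B^-$.

Sections 2 to 5 use the following three results.

\smallskip
\noindent
(A) {\it Richardson varieties are irreducible} \cite{Ric}.

\smallskip
\noindent
(B) {\it Let $Y$, $Z$ be unions of Richardson varieties and let
$\lambda$ be ample. Then the scheme $Y\cap Z$ is reduced, every section
of $L_\lambda$ on $Z$ extends to $X$, and $H^i(Z,L_\lambda)=0$ for
$i\ge1$.}

\smallskip
\noindent
(C) {\it Let $q:G/B\to G/Q$ be the projection, where $Q\supseteq B$ is
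parabolic, and let $Y\subseteq G/B$ be a Schubert or opposite Schubert
variety. Then $q_*\cO_Y=\cO_{q(Y)}$, and $R^iq_*\cO_Y=0$ for $i\ge1$.}

\smallskip

Statement (B) lists the standard consequences of Ramanathan's theorem
that, in positive characteristic, $X$ has a Frobenius splitting
compatible with all the $X_w$ and $X^v$; see \cite{Ram}, 1.10, 1.13,
3.5 and 3.7, or \cite{BK}, Sections 1.2, 1.6 and 2.3. For (C), see
\cite{BK}, Theorem 3.3.4.

\section{The basis in degree one}

Let $\lambda$ be ample. For a Richardson variety $R$, let $\partial R$
be the union of the Richardson varieties strictly contained in $R$, and
let $Y_R$ be the union of those that do not contain $R$. Explicitly, for
$R=X_w^v$,
$$
\partial R=(\partial X_w\cap X^v)\cup(X_w\cap\partial X^v),\qquad
Y_R=\bigcup_{y\not\ge w}X_y\ \cup\ \bigcup_{x\not\le v}X^x .
$$
Let $H_R\subseteq H^0(R,L_\lambda)$ be the space of sections that vanish
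on $\partial R$. By (B), we have $R\cap Y_R=\partial R$ as schemes. So an
element of $H_R$ glues with the zero section on $Y_R$, and the result
extends to $X$, again by (B). A weight vector can be extended to a
weight vector, because $T$--modules are semisimple.

\begin{defn}\label{sections}
For each $R$, choose a basis of $H_R$ made of weight vectors, and extend
each of them to a weight vector in $H^0(X,L_\lambda)$ vanishing on
$Y_R$. Denote by $p_\pi$, $\pi\in\Pi(\lambda)$, the family of all these
extensions. If $p_\pi$ comes from $R=X_w^v$, put $R_\pi=R$, $i(\pi)=w$
and $e(\pi)=v$.
\end{defn}

\begin{proposition}\label{one}
Let $Z$ be a union of Richardson varieties. The $p_\pi$ with
$R_\pi\subseteq Z$ restrict to a basis of $H^0(Z,L_\lambda)$, and the
other $p_\pi$ vanish on $Z$.
\end{proposition}

\begin{proof}
If $R_\pi\not\subseteq Z$, then $Z\subseteq Y_{R_\pi}$, so $p_\pi$
vanishes on $Z$. For the first assertion we use induction on $Z$,
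starting from the empty set. Let $R$ be a maximal Richardson variety in
$Z$, and let $Z'$ be the union of all the other Richardson varieties in
$Z$. Then $Z'$ contains $\partial R$ but, by (A), not $R$. Restriction
to $R$ therefore embeds the kernel of
$H^0(Z,L_\lambda)\to H^0(Z',L_\lambda)$ into $H_R$. The $p_\pi$ with
$R_\pi=R$ lie in this kernel and map to a basis of $H_R$; so they are a
basis of the kernel. The remaining $p_\pi$ with $R_\pi\subseteq Z$ give
a basis of $H^0(Z',L_\lambda)$, by induction.
\end{proof}

\section{The lowest terms of a relation}

Fix a one--parameter subgroup $\theta:\mG_m\to T$ such that
$\langle\alpha,\theta\rangle>0$ for all positive roots $\alpha$. The
{\it height} of a section of weight $\xi$ is the integer
$\langle\xi,\theta\rangle$.

\begin{lemma}\label{lowest}
Let $\lambda$, $\mu$ be characters of $P$. Consider finitely many weight
vectors $f_j\in H^0(X,L_\lambda)$, of heights $h_j$, and sections
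$g_j\in H^0(X,L_\mu)$, such that $\sum_j f_jg_j=0$ on $X_w^v$. Put
$h=\min_j h_j$. Then, whenever $v\le x\le w$,
$$
\sum_{j,\;h_j=h} f_j\otimes g_j=0\quad\text{in}\quad
H^0(X_w^x,L_\lambda)\otimes H^0(X_x^v,L_\mu).
$$
\end{lemma}

\begin{proof}
Let $\dot x\in G$ represent $x$. Put $N=\dot xU^-\dot x^{-1}$,
$N^+=N\cap U$ and $N^-=N\cap U^-$. Then $C_x=N^+e_x$, $C^x=N^-e_x$, and
the product map $N^+\times N^-\to N$ is an isomorphism of varieties.
Given $a\in N^+$ and $b\in N^-$, write $ba^{-1}=c^{-1}c'$ with
$c\in N^+$, $c'\in N^-$, and put
$$
a*b=cb=c'a .
$$
This is the unique point of $N^+b\cap N^-a$. Hence the morphism
$(a,b)\mapsto a*b$ commutes with conjugation by $T$, and $a*1=a$,
$1*b=b$.

Now assume that $ae_x\in X^v$ and $be_x\in X_w$. The curves
$$
a_t=\theta(t)\,a\,\theta(t)^{-1},\qquad
b_t=\theta(t)^{-1}\,b\,\theta(t)
$$
extend to $t\in\mA^1$, with $a_0=b_0=1$. For $t\ne0$, the point
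$(a*b_t)e_x$ lies in $B^-ae_x\cap Bbe_x$, and hence in $X_w^v$. So we
may evaluate the given relation at $(a*b_t)\dot x$. Since
$a*b_t=\theta(t)^{-1}(a_t*b)\theta(t)$, we have
$$
f_j\bigl((a*b_t)\dot x\bigr)=t^{h_j+n}f_j\bigl((a_t*b)\dot x\bigr),
$$
where $n=\langle x\lambda,\theta\rangle$ does not depend on $j$. After
division by $t^{h+n}$, the relation reads
$$
\sum_j t^{h_j-h}\,f_j\bigl((a_t*b)\dot x\bigr)\,
g_j\bigl((a*b_t)\dot x\bigr)=0 .
$$
The left side is a polynomial in $t$. Setting $t=0$ gives
$\sum_{h_j=h}f_j(b\dot x)\,g_j(a\dot x)=0$. Thus
$\sum_{h_j=h}f_j\otimes g_j$ vanishes on
$(X_w\cap C^x)\times(C_x\cap X^v)$. This open subset of
$X_w^x\times X_x^v$ contains $(e_x,e_x)$, so it is dense by (A).
\end{proof}

\section{A dimension formula}

Let $K(X)$ be the Grothendieck ring of coherent sheaves on $X$. Write
$[Y]$ for the class of the structure sheaf of a subvariety $Y$, and put
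$\langle\kappa,\kappa'\rangle=\chi(\kappa\cdot\kappa')$. Because the
$C_x$ are affine spaces that stratify $X$, the classes $[X_x]$ generate
the group $K(X)$.

\begin{lemma}\label{duality}
\begin{enumerate}
\item $\langle[X_w],[X^v]\rangle$ equals $1$ if $v\le w$, and $0$
otherwise.
\item Let $\kappa\in K(X)$, and let $(x_j)$ be a finite family in $W^P$
such that $\langle\kappa,[X^v]\rangle=\#\{j\mid x_j\ge v\}$ for all $v$.
Then $\kappa=\sum_j[X_{x_j}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Disjoint subvarieties pair to $0$, so we must show that the pairing
is $1$ when $X_w$ meets $X^v$. Let $q:G/B\to G/Q$ be as in (C), let $Y$
be a Schubert variety in $G/B$, and let $Z$ be an opposite one. Since
$q$ is smooth, (C) and the projection formula give
$$
\langle[q^{-1}q(Y)],[Z]\rangle=\langle[q(Y)],[q(Z)]\rangle
=\langle[Y],[q^{-1}q(Z)]\rangle .
$$
Taking $Q=P$, and for $Y$, $Z$ the preimages of $X_w$, $X^v$, we reduce
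to the case $P=B$. We then use induction on the length of $w$. If $w=1$,
then $X_w$ is a point and $X^v=X$. Otherwise choose a simple reflection
$s$ with $ws<w$, and take $Q=B\cup BsB$, $Y=X_{ws}$, $Z=X^v$. Then
$q^{-1}q(Y)=X_w$, so that $q(Y)$ meets $q(Z)$. Hence $X_{ws}$ meets the
opposite Schubert variety $q^{-1}q(Z)$, and the right side above is $1$
by induction.

(2) Write $\kappa-\sum_j[X_{x_j}]=\sum_x c_x[X_x]$. By (1), we have
$\sum_{x\ge v}c_x=0$ for all $v$. So all $c_v$ vanish, by descending
induction.
\end{proof}

\begin{proposition}\label{count}
If $\lambda$ and $\mu$ are ample, then
$$
h^0(X,L_{\lambda+\mu})=\sum_{\pi\in\Pi(\lambda)}h^0(X_{e(\pi)},L_\mu).
$$
\end{proposition}

\begin{proof}
By (B) and Proposition \ref{one},
$$
\langle[L_\lambda],[X^v]\rangle=h^0(X^v,L_\lambda)
=\#\{\pi\mid e(\pi)\ge v\}.
$$
So $[L_\lambda]=\sum_\pi[X_{e(\pi)}]$ by Lemma \ref{duality}. Multiply
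by $[L_\mu]$, take Euler characteristics, and apply (B).
\end{proof}

\section{Standard monomials}

Let $\lambda_1,\ldots,\lambda_m$ be ample. For each of them, make any
choice of sections as in Definition \ref{sections}.

\begin{defn}\label{standard}
Let $\pi_j\in\Pi(\lambda_j)$ for $1\le j\le m$. The monomial
$p_{\pi_1}\cdots p_{\pi_m}$ is standard on $X_w^v$ if
$$
w\ge i(\pi_1)\ge e(\pi_1)\ge i(\pi_2)\ge\cdots\ge
i(\pi_m)\ge e(\pi_m)\ge v .
$$
It is standard on a union of Richardson varieties if it is standard on
one of them. It is simply called standard if it is standard on $X$.
\end{defn}

Monomials are always regarded as indexed by the sequences
$(\pi_1,\ldots,\pi_m)$.

\begin{theorem}[Brion--Lakshmibai]\label{main}
Let $Z$ be a union of Richardson varieties, and put
$L=L_{\lambda_1+\cdots+\lambda_m}$. The monomials that are standard on
$Z$ restrict to a basis of $H^0(Z,L)$. The other standard monomials are
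a basis of the kernel of $H^0(X,L)\to H^0(Z,L)$.
\end{theorem}

\begin{proof}
We use induction on $m$. The case $m=1$ is Proposition \ref{one}, so let
$m\ge2$ and $\mu=\lambda_2+\cdots+\lambda_m$. If a standard monomial is
not standard on $X_w^v$, then its first or its last factor vanishes
there. Hence the standard monomials that are not standard on $Z$ vanish
on $Z$.

{\it Independence.} Suppose that the monomials standard on $Z$ satisfy
a nontrivial linear relation on $Z$. Restrict it to a variety
$X_w^v\subseteq Z$ on which one of its terms is standard, and drop the
terms that are not standard there. Collecting terms by their first
factor, we get
$$
\sum_{\pi\in J}p_\pi\,g_\pi=0\quad\text{on }X_w^v .
$$
Here $J\ne\emptyset$, each $R_\pi$ lies in $X_w^v$, and $g_\pi$ is a
nontrivial combination of monomials in $m-1$ factors that are standard
on $X_{e(\pi)}^v$. Choose $\sigma\in J$ such that $p_\sigma$ has the
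least height, and apply Lemma \ref{lowest} with $x=e(\sigma)$. By
Proposition \ref{one}, the nonzero restrictions of the $p_\pi$ to
$X_w^x$ are linearly independent, and that of $p_\sigma$ is among them.
Therefore $g_\sigma=0$ on $X_x^v$, contrary to the induction hypothesis.

{\it Spanning.} By induction, there are $h^0(X_{e(\pi)},L_\mu)$ standard
monomials with first factor $p_\pi$. So there are $h^0(X,L)$ standard
monomials in all, by Proposition \ref{count}. Being independent, they
are a basis of $H^0(X,L)$. By (B), their restrictions span $H^0(Z,L)$.
Those that are standard on $Z$ remain independent there and the others
vanish, which proves both assertions.
\end{proof}

The straightening relations follow from the same lemma.

\begin{corollary}
Let $\lambda$, $\mu$ be ample, and let $\varphi\in\Pi(\lambda)$,
$\psi\in\Pi(\mu)$ be such that $p_\varphi p_\psi$ is not standard. If
the standard monomial $p_{\varphi'}p_{\psi'}$ occurs in the expansion of
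$p_\varphi p_\psi$, then
$$
i(\varphi')\ge i(\varphi),\,i(\psi),\qquad
e(\psi')\le e(\varphi),\,e(\psi),
$$
and $p_{\varphi'}$ has greater height than $p_\varphi$. For
$\mu=\lambda$, these expansions are defining relations for the algebra
$\bigoplus_{m\ge0}H^0(X,L_{m\lambda})$ on the generators $p_\pi$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the product $p_\varphi p_\psi$ is nonzero on
$X_{i(\varphi')}^{e(\psi')}$; this gives the inequalities. If the
assertion on heights fails, take an occurring $p_{\varphi'}p_{\psi'}$
with $p_{\varphi'}$ of least height, and put $x=e(\varphi')$. On
$X^x\times X_x$ we have $p_\varphi\otimes p_\psi=0$ and
$p_{\varphi'}\otimes p_{\psi'}\ne0$. So Lemma \ref{lowest} gives a
nontrivial relation among nonzero tensors of basis vectors, contrary to
Proposition \ref{one}. Finally, expanding two adjacent factors of a
monomial that do not form a standard product raises the sequence of
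heights lexicographically. This process must stop, so the quadratic
relations reduce every monomial to standard ones.
\end{proof}

\section{Sums of weights of classical type}

Now let $\lambda$ be any dominant character of $P$. Then $L_\lambda$ is
the pullback of an ample line bundle under a projection
$q:X\to G/P_\lambda$, and the two bundles have the same global sections.
We apply Definition \ref{sections} on $G/P_\lambda$. For $w\in W^P$,
define $\bar w$ by $q(e_w)=e_{\bar w}$, and call $w$ a {\it lift} of
$\bar w$. Following \cite{LS}, we say that $\lambda$ is {\it of
classical type} if $\langle\lambda,\check\beta\rangle\le2$ for all roots
$\beta$.

\begin{defn}
Let $\lambda_1,\ldots,\lambda_m$ be dominant characters of $P$, and let
$\pi_j\in\Pi(\lambda_j)$. The monomial $p_{\pi_1}\cdots p_{\pi_m}$ is
standard on $X_w^v$ if the $i(\pi_j)$ and $e(\pi_j)$ have lifts that
satisfy the inequalities of Definition \ref{standard}.
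\end{defn}

In this section we need some further classical facts.

\smallskip
\noindent
(D) Schubert varieties are normal and Cohen--Macaulay. For $Z=X^v$, the
extension and vanishing statements of (B) hold for all dominant
$\lambda$ (\cite{BK}, Chapter 3). Since $X_w$ and $X^v$ are
Cohen--Macaulay and meet properly, $[X_w]\cdot[X^v]=[X_w^v]$
(see \cite{B}, Lemma 1).

\smallskip
\noindent
(E) Let $e_x$ be a $T$--fixed point of $G/P_\lambda$. Up to a scalar,
$L_\lambda$ has a unique nonzero section $p_x$ of weight $-x\lambda$.
Its nonvanishing locus is $\dot xC^1$, where every $T$--orbit has $e_x$
in its closure. Its divisors on $X_x$ and $X^x$ have supports
$\partial X_x$ and $\partial X^x$, and multiplicities of the form
$\langle\lambda,\check\beta\rangle$ (Chevalley \cite{Ch}).

\smallskip
\noindent
(F) If $x\le\bar w$, then there is a greatest element among the lifts of
$x$ that are $\le w$ (Deodhar; see \cite{LS}, Lemma 4.4).

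\smallskip

The next two lemmas come from \cite{BL} (Proposition 1, and Sections 6
and 7). Our proofs are condensed variants of the arguments given there.

\begin{lemma}\label{nef}
Let $\lambda$ be dominant, and let $Z$ be a union of varieties $X_u^v$
with $v$ fixed. Then every section of $L_\lambda$ on $Z$ extends to $X$,
and $H^i(Z,L_\lambda)=0$ for $i\ge1$.
\end{lemma}

\begin{proof}
Let $\cI$ be the ideal sheaf of $Z$ in $X^v$. By (D), it suffices to
show that $H^i(X^v,\cI\otimes L_\lambda)=0$ for $i\ge1$. By
semicontinuity, we may assume that $k$ has characteristic $p>0$. By (E),
some ample line bundle on $X$ has a section whose divisor $D$ on $X^v$
has support $\partial X^v$. Choose $n=p^r$ greater than all
multiplicities of $D$. Let $\psi$ be the $r$--th iterate of the
splitting of $X^v$ recalled in Section 1. It extends to rational
functions, with $\psi(1)=1$ and $\psi(g^nf)=g\psi(f)$.

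Let $f$ be a local section of $\cI(D)$, and let $z$ be a uniformizer
along a component of $D$. Then $z^nf$ vanishes along that component. By
compatibility, so does $\psi(z^nf)=z\psi(f)$. Thus $\psi(f)$ has no
poles, and is regular by normality. It vanishes on $Z-D$, which is dense
in $Z$ because each component of $Z$ contains $e_v$. So $\psi$ splits
the $n$--th power map $\cI\to F^r_*(\cI(D))$, where $F$ is the absolute
Frobenius. Hence $H^i(X^v,\cI\otimes L_\lambda)$ embeds into
$H^i(X^v,\cI\otimes L_{n\lambda}(D))$, which is zero for $i\ge1$ by (B).
\end{proof}

\begin{lemma}\label{square}
Let $\lambda$ be of classical type. Let $\pi\in\Pi(\lambda)$, and put
$y=i(\pi)$, $x=e(\pi)$.
\begin{enumerate}
\item The weight of $p_\pi$ is $-\frac12(x\lambda+y\lambda)$, and
$p_\pi^2$ is a nonzero multiple of $p_xp_y$ on
$X_y\subseteq G/P_\lambda$. In particular, $\pi$ is determined by
$(x,y)$.
\item Let $v\le u$ in $W^P$, with $\bar u=y$. Then $p_\pi$ is nonzero on
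$X_u^v$ if and only if it is standard on $X_u^v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We work on $G/P_\lambda$. Let $\xi$ be the weight of $p_\pi$. This
section vanishes on $\partial X_y$ and on $\partial X^x$. By (E) and
normality, we have $p_\pi^2=p_ys$ on $X_y$ and $p_\pi^2=p_xs'$ on $X^x$,
for sections $s$, $s'$ of $L_\lambda$. Extend $s$ and $s'$ to weight
vectors on $G/P_\lambda$; both are nonzero on $X_y^x$. So $s/p_x$ and
$s'/p_y$ are nonzero regular functions on $C^x$ and $C_y$ respectively.
Their common weight $2\xi+x\lambda+y\lambda$ is then both a sum of
positive roots and a sum of negative roots, so it is zero. Hence $s$ is
a multiple of $p_x$. The last assertion holds because sections with
proportional squares on $X_y$ are proportional there.

(2) The section $p_y$ is nonzero at $e_u$. By (1) and (A), $p_\pi$ is
therefore nonzero on $X_u^v$ if and only if $p_x$ is. By (E), this means
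that $e_x\in q(X_u^v)$. By Borel's fixed point theorem, that happens
exactly when $x$ has a lift between $v$ and $u$.
\end{proof}

The pairs $(x,y)$ that occur are identified with the admissible pairs of
\cite{LS} in \cite{BL}, Proposition 9. We neither use nor reprove that
description.

\begin{theorem}[Brion--Lakshmibai]\label{classical}
Let $\lambda_1,\ldots,\lambda_m$ be dominant characters of $P$, all of
classical type. For $v\le w$, the monomials that are standard on $X_w^v$
restrict to a basis of $H^0(X_w^v,L_{\lambda_1+\cdots+\lambda_m})$.
\end{theorem}

\begin{proof}
Put $\lambda=\lambda_1$ and $\mu=\lambda_2+\cdots+\lambda_m$. Let
$\Pi_w$ be the set of $\pi\in\Pi(\lambda)$ with $i(\pi)\le\bar w$. For
$\pi\in\Pi_w$, use (F) to define $y_\pi$ as the greatest lift of
$i(\pi)$ that is $\le w$, and $x_\pi$ as the greatest lift of $e(\pi)$
that is $\le y_\pi$. A monomial with first factor $p_\pi$ is standard on
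$X_w^v$ exactly when $\pi\in\Pi_w$, $x_\pi\ge v$, and the remaining
factors (if any) form a monomial that is standard on $X_{x_\pi}^v$.

{\it Independence.} We use induction on $m$, starting from the empty
monomial $1$. Write a nontrivial relation as
$\sum_{\pi\in J}p_\pi g_\pi=0$, as in the proof of Theorem \ref{main}.
Among the $\pi\in J$ for which $p_\pi$ has the least height, choose
$\sigma$ with $i(\sigma)$ minimal. Apply Lemma \ref{lowest} with
$x=x_\sigma$, and restrict the first factors further to
$X_{y_\sigma}^x$. The $p_\pi$ that survive have $i(\pi)=i(\sigma)$. By
Lemma \ref{square}, they have distinct weights and include $p_\sigma$.
So $g_\sigma=0$ on $X_x^v$, contrary to the induction hypothesis.

{\it Spanning for $m=1$.} By Lemma \ref{nef}, the $p_\pi$ span
$H^0(X_w^v,L_\lambda)$. Suppose that $p_\pi$ is not standard on $X_w^v$.
Let $Y\subseteq G/P_\lambda$ be the union of the $X_z$ with
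$z\not>i(\pi)$, and put $Z=q^{-1}(Y)\cap X^v$. Then $Z\cap X_w^v$ is the
union of the $X_u^v$ with $u\le w$ and $\bar u\not>i(\pi)$. The section
$p_\pi$ vanishes on each of these: by Lemma \ref{square} if
$\bar u=i(\pi)$, and by construction otherwise. By (B) and Lemma
\ref{nef}, some $s\in H^0(X,L_\lambda)$ equals $p_\pi$ on $X_w^v$ and
vanishes on $Z$. On $G/P_\lambda$, it vanishes on
$q(Z)=Y\cap X^{\bar v}$. By Proposition \ref{one}, each $p_\sigma$
occurring in $s$ either vanishes on $X^{\bar v}$ or has
$i(\sigma)>i(\pi)$. Descending induction on $i(\pi)$ now shows that the
$p_\pi$ that are standard on $X_w^v$ span.

{\it Spanning for $m\ge2$.} By (D), Lemma \ref{nef} and the case $m=1$,
we have
$$
\langle[L_\lambda]\cdot[X_w],[X^u]\rangle=h^0(X_w^u,L_\lambda)
=\#\{\pi\in\Pi_w\mid x_\pi\ge u\}
$$
for all $u\in W^P$. So
$[L_\lambda]\cdot[X_w]=\sum_{\pi\in\Pi_w}[X_{x_\pi}]$ by Lemma
\ref{duality}. Pairing with $[L_\mu]\cdot[X^v]$, and using (D) and Lemma
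\ref{nef} again, we get
$$
h^0(X_w^v,L_{\lambda+\mu})=\sum_{\pi\in\Pi_w}h^0(X_{x_\pi}^v,L_\mu).
$$
By induction on $m$, the right side is the number of monomials that are
standard on $X_w^v$.
\end{proof}

\end{document}
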